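\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\q}[1]{\langle #1\rangle}
\newcommand{\I}[1]{\mathbf{1}_{(#1)}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Pathwise uniqueness for the perturbed Tanaka equation\\
follows from It\^o's formula and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prokaj proved that the equation $dX_t=\sgn(X_t)\,dM_t+dN_t$ has at most one
solution from a given starting point when the continuous local martingales
$M,N$ are strongly orthogonal and $N$ dominates $M$. In this note we derive his
theorem from a single application of It\^o's formula to an explicit smooth
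function, followed by a rescaling. The proof uses no local times, no excursions
and no approximation of the coefficient.
\end{abstract}

\section{Introduction}

Fix a filtered probability space $(\Omega,(\F_t)_{t\geq0},\mathbf P)$ satisfying
the usual conditions, and put $\sgn(x)=\I{x>0}-\I{x\leq0}$. Given a planar
$(\F_t)$-Brownian motion $(B^{(1)},B^{(2)})$ and a real number $\lambda$,
consider the perturbed Tanaka equation
\begin{equation}\label{eqB}
dX_t=\sgn(X_t)\,dB^{(1)}_t+\lambda\,dB^{(2)}_t .
\end{equation}
Pathwise uniqueness means that two continuous adapted solutions with the same
initial value are indistinguishable. It fails for $\lambda=0$, which is Tanaka's
example. Prokaj \cite{Prokaj} discovered that this is the only exception.

\begin{theorem}[Prokaj]\label{thmB}
Pathwise uniqueness holds for \eqref{eqB} whenever $\lambda\neq0$.
\end{theorem}

His main result allows more general driving processes. Following \cite{Prokaj},
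we call two continuous local martingales $M,N$ \emph{strongly orthogonal} if
$\q{M,N}=0$. We say that $N$ \emph{dominates} $M$ if $d\q M\leq c\,d\q N$ with a
constant $c>0$, and that $N$ \emph{locally dominates} $M$ if $d\q M=Q\,d\q N$
with a locally bounded process $Q$.

\begin{theorem}[Prokaj]\label{thmMN}
If $M,N$ are strongly orthogonal continuous local martingales and $N$ dominates
$M$, then pathwise uniqueness holds for
\begin{equation}\label{eqMN}
dX_t=\sgn(X_t)\,dM_t+dN_t .
\end{equation}
\end{theorem}

Theorem~\ref{thmB} is the case $M=B^{(1)}$, $N=\lambda B^{(2)}$,
$c=\lambda^{-2}$. Corollaries 3 and 4 of \cite{Prokaj} can be stated together as
follows.

\begin{corollary}\label{cor}
Let $M,N$ be continuous semimartingales such that $N$ locally dominates $M$.
Suppose that for every $T>0$ they are strongly orthogonal local martingales on
$[0,T]$ under some probability measure equivalent to $\mathbf P$ on $\F_T$.
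Then pathwise uniqueness holds for \eqref{eqMN}.
\end{corollary}

The purpose of this note is to give a short proof of these results. We keep
Prokaj's idea of looking at the half-difference $U$ and the half-sum $V$ of two
solutions. In these variables the statement to be proved is the next one.

\begin{theorem}\label{thmUV}
Let $U,V$ be strongly orthogonal continuous local martingales with $U_0=0$.
Suppose that, for some constant $c>0$,
\begin{equation}\label{eqUV}
d\q U_t\leq c\,\I{|V_t|\leq|U_t|}\,d\q V_t .
\end{equation}
Then $U$ vanishes identically.
\end{theorem}

This contains Theorem 5 of \cite{Prokaj}, whose hypotheses
$dU=\I{|V|<|U|}\,dU$ and $d\q U\leq c\,d\q V$ imply \eqref{eqUV}. We allow the
boundary $|V|=|U|$ and an arbitrary $V_0$, which makes the passage to
Theorem~\ref{thmMN} immediate.

The proof in \cite{Prokaj} rests on excursion theory and an extension of
Knight's theorem. The simplest earlier proofs that we know are due to Fernholz,
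Ichiba, Karatzas and Prokaj \cite[Section 8]{FIKP} and to Benabdallah, Bouhadou
and Ouknine \cite[Section 5]{BBO}. They use the method of Perkins \cite{Perkins}
and Le Gall \cite{LeGall}, and they cover coefficients of bounded variation. In
that method one smooths the coefficient and interpolates between the two
solutions. The occupation time formula and a uniform bound on the local times of
the interpolating processes then show that $\int\I{U>0}\,U^{-1}\,d\q U$ is
finite. Le Gall's lemma, which depends on the right continuity of local time in
the space variable, gives that $U$ has no local time at zero, and Tanaka's
formula concludes.

Here all of these steps are replaced by one pointwise inequality between second
derivatives, \eqref{eqkey} below. From stochastic calculus we need only It\^o's
formula for $C^2$ functions and the fact that a bounded local supermartingale is
a supermartingale.

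Some of the ingredients are old. Test functions with second derivative of order
$1/|u|$ go back to Yamada and Watanabe \cite{YW}, and the divergence of
$\int du/|u|$ also drives Le Gall's lemma. Functionals of the difference of two
solutions that blow up logarithmically are used by Champagnat and Jabin
\cite{CJ}. Proving a martingale inequality by exhibiting a special function is
Burkholder's method \cite{Burkholder}. What we have not found elsewhere is the
comparison of such a test function with the smoothed Euclidean norm of $(U,V)$.

The results above are proved in Section~\ref{secproofs}.
Section~\ref{secext}, which is not needed for them, shows that the same
inequality also handles coefficients of bounded variation.

\section{Proofs}\label{secproofs}

We begin with the two reductions.

\begin{proof}[Proof of Theorem~\ref{thmMN} using Theorem~\ref{thmUV}]
Let $X,X'$ solve \eqref{eqMN} with $X_0=X'_0$, and put $U=(X-X')/2$,
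$V=(X+X')/2$. Then $U_0=0$ and
\[
dU=\alpha\,dM,\qquad dV=\beta\,dM+dN,
\]
where $\alpha=(\sgn X-\sgn X')/2$ and $\beta=(\sgn X+\sgn X')/2$. Since
$\alpha\beta=0$ and $\q{M,N}=0$, we have $\q{U,V}=0$ and $d\q N\leq d\q V$.
If $\alpha\neq0$, then $\alpha^2=1$ and $V^2-U^2=XX'\leq0$. Therefore
\[
d\q U=\alpha^2\,d\q M\leq c\,\I{|V|\leq|U|}\,d\q N
\leq c\,\I{|V|\leq|U|}\,d\q V ,
\]
and Theorem~\ref{thmUV} gives $X=X'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $T$ and pass to the equivalent measure. This changes neither stochastic
integrals nor quadratic variations on $[0,T]$. Take stopping times
$T_k\uparrow\infty$ such that $Q$ is bounded on each $(0,T_k]$. By
Theorem~\ref{thmMN}, applied to the processes stopped at $T\wedge T_k$, two
solutions with the same initial value agree up to that time. Now let $k$ and $T$
tend to infinity.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{thmUV}}

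The hypotheses are unchanged when $(U,V)$ is replaced by $(nU,nV)$. So it is
enough to bound the expectation of a \emph{superlinear} function of $U$ by that
of a \emph{Lipschitz} function of $(U,V)$: for large $n$ such a bound can survive
only if $U=0$.

For the Lipschitz function we take the Euclidean norm. Its second derivative in
the direction $v$ is $u^2/(u^2+v^2)^{3/2}$, which is of order $1/|u|$ on the cone
$|v|\leq|u|$. By \eqref{eqUV}, $U$ moves only in this cone, and at most a
constant times as fast as $V$. Thus the drift of the norm controls the drift of
a function of $U$ with second derivative $1/|u|$. Such a function grows like
$|u|\log|u|$, so it is superlinear. Adding $1$ under the square roots makes both
functions smooth.

\subsection{Details of the proof of Theorem \ref{thmUV}}

Define
\[
f(u)=\int_0^{u}\arsinh(s)\,ds,\qquad h(u,v)=\sqrt{1+u^2+v^2}.
\]
The function $f$ is even and nonnegative, and $f''(u)=(1+u^2)^{-1/2}$. The
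function $h$ is convex and $1$-Lipschitz, being the length of the vector
$(1,u,v)$.

\begin{lemma}\label{lem}
For all $u,v\in\R$,
\begin{equation}\label{eqkey}
\I{|v|\leq|u|}\,f''(u)\leq 3\,h_{vv}(u,v).
\end{equation}
Moreover, $f(nu)/n\to\infty$ as $n\to\infty$ for every $u\neq0$.
\end{lemma}

\begin{proof}
We have $h_{vv}=(1+u^2)/h^3>0$. If $|v|\leq|u|$, then $h^2\leq2(1+u^2)$, so
$h_{vv}\geq2^{-3/2}f''(u)\geq f''(u)/3$. The second claim follows from
$f(nu)/n=\int_0^{|u|}\arsinh(ns)\,ds$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUV}]
For $n\geq1$ put
\[
Z_t=f(nU_t)-3c\,\bigl(h(nU_t,nV_t)-h(0,nV_0)\bigr),
\]
so that $Z_0=0$. Since $\q{U,V}=0$, It\^o's formula shows that the finite
variation part of $dZ$ is
\[
\frac{n^2}{2}\Bigl(f''\,d\q U-3c\,h_{vv}\,d\q V-3c\,h_{uu}\,d\q U\Bigr),
\]
with the derivatives evaluated at $(nU,nV)$. By \eqref{eqUV} and \eqref{eqkey}
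we have $f''\,d\q U\leq3c\,h_{vv}\,d\q V$, and $h_{uu}\geq0$ by convexity. Hence
$Z$ is a local supermartingale.

For $r>0$ let $\tau_r=\inf\{t\geq0:|U_t|+|V_t-V_0|\geq r\}$. On $[0,\tau_r]$ we
have $|U_t|\leq r$ and $|h(nU_t,nV_t)-h(0,nV_0)|\leq nr$. So $Z$ stopped at
$\tau_r$ is bounded, and $\E Z_{t\wedge\tau_r}\leq0$. This gives
\[
\E\,\frac{f(nU_{t\wedge\tau_r})}{n}\leq3cr\qquad\text{for all }n\geq1 .
\]
As $n\to\infty$, the nonnegative variable under the expectation tends to
infinity on the event $\{U_{t\wedge\tau_r}\neq0\}$. By Fatou's lemma this event
has probability zero. Letting $r\to\infty$ through the integers, we get $U_t=0$
almost surely for each $t$. Since $U$ is continuous, it vanishes identically.
\end{proof}

\section{An extension, showing that the signum function is not special}
\label{secext}

Domination cannot be dropped from Theorem~\ref{thmMN}, by the examples in
\cite[Section 3]{Prokaj}. The coefficient, on the other hand, can be much more
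general, as was shown in \cite{FIKP,BBO}. We prove a result of this kind by
averaging translates of $h$. The condition on the coefficient is the one used by
Le Gall \cite{LeGall}. Every function of bounded variation satisfies it, with
$g$ a multiple of its variation function.

\begin{theorem}\label{thmext}
Let $M,N$ be as in Theorem~\ref{thmMN}. Let $\sigma:\R\to\R$ be a Borel function
such that $(\sigma(x)-\sigma(y))^2\leq|g(x)-g(y)|$ for all $x,y$, where
$g:\R\to\R$ is nondecreasing. Then pathwise uniqueness holds for
$dX_t=\sigma(X_t)\,dM_t+dN_t$.
\end{theorem}

\begin{proof}
Take two solutions with $X_0=X'_0$, and define $U,V,\alpha,\beta$ as in the
proof of Theorem~\ref{thmMN}, with $\sigma$ in place of $\sgn$. Fix $r>0$ and
let $\tau_r=\inf\{t\geq0:|X_t|\vee|X'_t|\geq r\}$. Let $\mu$ be the Stieltjes
measure of $g$ restricted to $[-r,r]$, and let $m$ be its total mass. For
$n\geq1$ the function
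\[
H(u,v)=\int h\bigl(nu,n(v-a)\bigr)\,\mu(da)
\]
is convex, of class $C^2$ and $nm$-Lipschitz.

The set $\{a:|V_t-a|\leq|U_t|\}$ is the closed interval with endpoints $X_t$ and
$X'_t$. For $t<\tau_r$ its $\mu$-measure is at least
$|g(X_t)-g(X'_t)|\geq4\alpha_t^2$. Integrating \eqref{eqkey} with respect to
$\mu$, we obtain
\[
n^2\alpha_t^2\,f''(nU_t)\leq\tfrac34H_{vv}(U_t,V_t)\leq H_{vv}(U_t,V_t)
\qquad\text{for }t<\tau_r .
\]
Since $\q{M,N}=0$, the finite variation part of $d\bigl(f(nU)-cH(U,V)\bigr)$ is
\[
\frac12\Bigl(n^2\alpha^2f''(nU)\,d\q M-cH_{vv}\,d\q N\Bigr)
-\frac c2\Bigl(\alpha^2H_{uu}+2\alpha\beta H_{uv}+\beta^2H_{vv}\Bigr)\,d\q M .
\]
Before $\tau_r$ the first bracket is nonpositive, by the preceding inequality
and domination. The second bracket is nonnegative by convexity.

Hence $f(nU)-c\,(H(U,V)-H(0,V_0))$, stopped at $\tau_r$, is a local
supermartingale starting from zero. It is bounded, because
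$|U_{t\wedge\tau_r}|\leq r$ and $|V_{t\wedge\tau_r}-V_0|\leq2r$. Therefore
$\E f(nU_{t\wedge\tau_r})/n\leq3cmr$ for all $n$. As in the proof of
Theorem~\ref{thmUV}, letting $n\to\infty$ and then $r\to\infty$ gives $U=0$.
\end{proof}

\end{document}
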